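\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\QZ}{\BQ/\BZ}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\RA}{\mathbf{A}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\bk}{\bar{k}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Get}{G\textup{-\'et}}
\newcommand{\wt}{\widetilde}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
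\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title[Invariant \'etale Brauer--Manin obstruction]
{The invariant \'etale Brauer--Manin obstruction for a connected algebraic group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a smooth variety over a number field, acted on by a connected algebraic group $G$, linear or not. Y.~Cao proved that the \'etale Brauer--Manin set of $X$ is already cut out by the $G$-compatible finite torsors and their invariant Brauer classes. We give a short, self-contained proof. It lifts an adelic point to one geometrically simply connected scheme, on which the point is orthogonal to all classes of degree two. The only arithmetic inputs are class field theory and the Poitou--Tate theorem for finite modules.

\medskip
\noindent\textsc{R\'esum\'e.}
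Nous red\'emontrons le th\'eor\`eme de Y.~Cao sur l'obstruction de Brauer--Manin \'etale invariante en relevant un point ad\'elique \`a un sch\'ema g\'eom\'etriquement simplement connexe.
\end{abstract}

\keywords{Algebraic group, Brauer--Manin obstruction, fundamental group}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $k$, with completions $k_v$ and ring of ad\`eles $\RA_k$. For a $k$-variety $X$, the Brauer--Manin pairing is
$$\langle\alpha,x\rangle=\sum_v \inv_v\,\alpha(x_v)\in\QZ\qquad(\alpha\in\Br(X),\ x=(x_v)\in X(\RA_k)).$$
The set $X(\RA_k)^B$ of points orthogonal to a subset $B\subset\Br(X)$ contains $X(k)$. Skorobogatov \cite{Sk} and Poonen \cite{Po} refined this by means of torsors $f\colon Y\to X$ under finite $k$-groups $F$ and their twists $f_\sigma\colon Y_\sigma\to X$. The result is the \emph{\'etale Brauer--Manin set}
\begin{equation}\label{etBr}
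X(\RA_k)^{\et,\Br}=\bigcap_{(F,f)}\ \bigcup_{\sigma\in H^1(k,F)}f_\sigma\bigl(Y_\sigma(\RA_k)^{\Br(Y_\sigma)}\bigr).
\end{equation}

Cao showed that, when a connected group acts on $X$, one may keep in \eqref{etBr} only the torsors and the Brauer classes that respect the action. The linear case \cite[Thm.~1.4]{C20} is the key step in his answer to Poonen's question on iterated descent. The general case is the main theorem of \cite{C24}. This article proves the general case directly.

\bigskip

We first recall the definitions and the statement.

\begin{defi}[Cao]
Let $G$ be a connected algebraic $k$-group and $X$ a smooth $G$-variety. Denote the action by $\rho\colon G\times X\to X$ and the projections of $G\times X$ by $p_1,p_2$.

(1) If $X$ is connected, put
\begin{align*}
\Br_G(X)&=\{\alpha\in\Br(X):\rho^*\alpha-p_2^*\alpha\in p_1^*\Br(G)\},\\
H^2_G(X,\mu_\infty)&=\{\alpha\in H^2(X,\mu_\infty):\rho^*\alpha-p_2^*\alpha\in p_1^*H^2(G,\mu_\infty)\},
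\end{align*}
and let $\Br'_G(X)\subset\Br_G(X)$ be the image of $H^2_G(X,\mu_\infty)$ in $\Br(X)$. For general $X$, these groups are defined component by component.

(2) A torsor $Y\to X$ under a finite $k$-group is \emph{$G$-compatible} if the action of $G$ lifts to $Y$. The lift is then unique and passes to all twists (see the start of \S\ref{sec-inv}).

(3) The sets $X(\RA_k)^{\Get,\Br_G}$ and $X(\RA_k)^{\Get,\Br'_G}$ are defined as in \eqref{etBr}, with $f$ restricted to $G$-compatible torsors and $\Br(Y_\sigma)$ replaced by $\Br_G(Y_\sigma)$, respectively $\Br'_G(Y_\sigma)$.
\end{defi}

\begin{thm}[{\cite[Thm.~1.3]{C24}}]\label{main}
For every connected algebraic $k$-group $G$ and every smooth $G$-variety $X$,
$$X(\RA_k)^{\et,\Br}=X(\RA_k)^{\Get,\Br_G}=X(\RA_k)^{\Get,\Br'_G}.$$
\end{thm}

The inclusions from left to right are clear. For the converse we reduce to a geometrically connected $X$ and lift a point of the last set along a chain
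$$W\longrightarrow V\longrightarrow Z\longrightarrow X.$$
\begin{itemize}
\item $Z\to X$ is a maximal geometrically connected $G$-compatible pro-\'etale cover. The point lifts by compactness. The geometric fundamental group of $Z$ is abelian.
\item $V\to Z$ is a torsor under a product of quasi-trivial tori, chosen so that every Galois-invariant class in $H^2(V_{\bk},\mu_\infty)$ is defined over $k$. A suitable lift exists because the reciprocity map is surjective.
\item $W\to V$ is a $k$-form of the universal cover. The point lifts by Poitou--Tate duality.
\end{itemize}
The last lift is orthogonal to all of $H^2(W,\mu_\infty)$. Since $W$ is geometrically simply connected, it maps to a twist of every finite torsor over $X$, and the theorem follows.

To my knowledge, the only earlier proof is Cao's. It checks the five hypotheses of a criterion \cite[Thm.~7.1]{C24} whose proof is that of the linear case in \cite{C20}. Along the way it uses Sansuc exact sequences for non-linear groups, a specialisation theorem for invariant classes, universal $n$-torsion torsors, a K\"unneth formula in degree two over $k$, isogenies of $G$ defined over $k$, and a lifting theorem for non-abelian cocycles. None of these is needed here. In the limit, the invariant geometric classes of $Z$ are exactly the degree two classes of its universal cover (Proposition~\ref{key}). After this the group $G$ disappears from the argument, so invariance never has to be carried through a descent.

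Several ideas are borrowed, although everything we take from the following sources is proved below. The use of $\pi_2(G(\BC))=0$ in this subject is due to Cao \cite[\S3.1]{C24}. So is the idea that a class becomes invariant on a finite abelian cover, under a cover of $G$ \cite[\S3]{C20}. So is the use of a quasi-trivial torus with a quotient $T$ such that $H^3(k,T^*)=0$ \cite[Lem.~6.1, Prop.~6.2]{C24}, which rests on the resolutions of \cite{CTSb}; Proposition~\ref{torus} and Lemma~\ref{vanish} are versions of this device. The compactness argument is that of Stoll \cite{St} and Harari--Stix \cite{HSt}. Lemma~\ref{components} is essentially \cite[Prop.~3.3]{LX}, and Proposition~\ref{abelian} is a form of classical abelian descent \cite{CTSa,HSk}. The plan of the proof was suggested by the theorem of Harpaz and Schlank \cite{HSc} that \eqref{etBr} is governed by the \'etale homotopy $2$-type, which we do not use.

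\bigskip

The article is arranged as follows. In \S\ref{sec-prel} we state the classical results we rely on and prove two lemmas on adelic points. The geometry of the action is in \S\ref{sec-inv}. The schemes $V$ and $W$ are built in \S\ref{sec-desc}. In \S\ref{sec-proof} we construct $Z$ and prove Theorem~\ref{main}.

\bigskip

\textbf{Conventions and notation.}
We fix an algebraic closure $\bk\subset\BC$, with Galois group $\Gamma$ and decomposition groups $\Gamma_v$. A variety is a separated $k$-scheme of finite type. For a $k$-scheme $V$ we write $\bar V=V_{\bk}$ and
$$H^i(V)=H^i_{\et}(V,\mu_\infty),\qquad \mu_\infty=\varinjlim\mu_n .$$
Thus $H^2(K)=\Br(K)$ for a field $K\supset k$, and $H^2(X)\to\Br(X)$ is onto for a smooth variety $X$. The image of $\alpha\in H^2(V)$ in $H^2(\bar V)$ is written $\bar\alpha$. For a subgroup $N\subset H^2(\bar V)$ we put
$$H^2(V)_N=\{\alpha\in H^2(V):\bar\alpha\in N\},\qquad H^2_1(V)=\{\alpha\in H^2(V):\bar\alpha=0\}.$$

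A \emph{pro-variety} is a geometrically connected $k$-scheme $V$ that is affine over some variety. It is a cofiltered limit of geometrically connected varieties $V_j$ with affine transition maps. We have $V(\RA_k)=\varprojlim V_j(\RA_k)$ and $H^i(V)=\varinjlim H^i(V_j)$ \cite[VII.5]{SGA4}, and every finite \'etale cover of $V$ comes from some $V_j$. Hence the pairing $\langle\ ,\ \rangle$ is defined on $H^2(V)\times V(\RA_k)$. It is functorial and vanishes on $\Br(k)$. The exact sequence $1\to\pi_1(\bar V)\to\pi_1(V)\to\Gamma\to1$ and the K\"unneth formula for geometric fundamental groups \cite[IX.6.1, XIII.4.6]{SGA1} also pass to the limit. We denote by $\wt V\to\bar V$ the universal pro-(finite \'etale) cover.

Cochains and sections of profinite groups are continuous. A sign $\pm$ depends only on conventions.

\section{Preliminaries on adelic points}\label{sec-prel}

Besides the formalism of \'etale cohomology and its comparison with topology over $\BC$, we use the following classical results. See \cite[Ch.~VIII]{NSW} and \cite[I.4]{Mi} for (A) and (B), and \cite[V.7]{BD} together with \cite[Thm.~6]{Iw} for (C).

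\smallskip
(A) \emph{Class field theory.} Let $L$ be a number field. The sequence $0\to\Br(L)\to\bigoplus_w\Br(L_w)\to\QZ\to0$ is exact. The reciprocity map $\rec_L\colon\RA_L^\times\to\mathrm{Gal}(L^{\rm ab}/L)$ is surjective, and $\chi(\rec_L(t))=\pm\sum_w\inv_w(t_w\cup\chi)$ for $\chi\in H^1(L,\QZ)$. Moreover $H^3(L,\mu_\infty)=H^3(L,\BG_m)=0$ and $H^3(L,\BZ)=0$.

\smallskip
(B) \emph{The Poitou--Tate theorem.} Let $S$ be a finite $\Gamma$-module and $S^*=\Hom(S,\mu_\infty)$.
\begin{itemize}
\item[(B1)] There is a perfect pairing $\Sha^2(k,S)\times\Sha^1(k,S^*)\to\QZ$. Given cocycles $c$ and $a$, write $c\cup a=d\epsilon$ and $c|_{\Gamma_v}=d\eta_v$; the value of the pairing is $\sum_v\inv_v(\eta_v\cup a-\epsilon)$.
\item[(B2)] A family of classes $\eta_v\in H^1(k_v,S)$, almost all unramified, comes from $H^1(k,S)$ if $\sum_v\inv_v(\eta_v\cup a)=0$ for all $a\in H^1(k,S^*)$.
\item[(B3)] The map $H^3(k,S)\to\bigoplus_{v\text{ real}}H^3(k_v,S)$ is bijective. By direct limits, this holds for every torsion module.
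\end{itemize}

\smallskip
(C) \emph{Lie groups.} If $H$ is a connected Lie group, then $\pi_1(H)$ is a finitely generated abelian group and $\pi_2(H)=0$.

\medskip

Let $V$ be a pro-variety. As $H^3(k,\mu_\infty)=0$, the Hochschild--Serre spectral sequence gives exact sequences
\begin{gather}
\Br(k)\to H^2_1(V)\to H^1(k,H^1(\bar V))\to0,\label{HS1}\\
H^2(V)\to H^2(\bar V)^\Gamma\to H^2(k,H^1(\bar V)).\label{HS2}
\end{gather}

By a \emph{level} we mean a subgroup $\Delta=\Pi\cap\pi_1(\bar V)$ with $\Pi$ open and normal in $\pi_1(V)$. A section $s$ of $\pi_1(V)/\Delta\to\Gamma$ defines a finite \'etale cover $V_s=(\wt V/\Delta)/s(\Gamma)$ of $V$. It is a $k$-form of the cover $\wt V/\Delta\to\bar V$, and every $k$-form of this cover arises so. A point $x_v\in V(k_v)$ defines a homomorphism $s_v\colon\Gamma_v\to\pi_1(V)/\Delta$ over $\Gamma$. The point lifts to $V_s(k_v)$ if and only if $s_v$ and $s|_{\Gamma_v}$ are conjugate under $\pi_1(\bar V)/\Delta$.

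For $x\in V(\RA_k)$, put
$$\CL_\Delta(x)=\coprod_s\ \{y\in V_s(\RA_k):y\text{ lies over }x\}.$$
Since $V_s\to V$ is finite, each term is a product over $v$ of finite sets; we give it the product topology. For $\Delta'\subset\Delta$ there is a natural continuous map $\CL_{\Delta'}(x)\to\CL_\Delta(x)$.

\begin{lem}\label{compact}
Let $C\subset\pi_1(\bar V)$ be a closed normal subgroup of $\pi_1(V)$. For the levels $\Delta\supset C$, let $\CF_\Delta\subset\CL_\Delta(x)$ be nonempty closed subsets forming an inverse system. Then there is a compatible family $(s_\Delta,y_\Delta)\in\CF_\Delta$. The pro-variety $Z=\varprojlim V_{s_\Delta}$ satisfies $\bar Z=\wt V/C$, and $z=(y_\Delta)\in Z(\RA_k)$ lifts $x$.
\end{lem}

\begin{proof}
The levels containing $C$ form a cofiltered family with intersection $C$. So it suffices to show that $\CL_\Delta(x)$ is compact, that is, that only finitely many sections $s$ contribute. Fix one, $s_0$. Let $\Gamma'\subset\Gamma$ be the open subgroup of those $\gamma$ for which $s_0(\gamma)$ centralises the finite group $\pi_1(\bar V)/\Delta$. On each decomposition group, any other contributing $s$ is conjugate to $s_0$ under this finite group. Thus $s=s_0$ on the intersection of $\Gamma'$ with each decomposition group, hence on $\Gamma'$ by Chebotarev's theorem. This leaves finitely many possibilities for $s$.
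\end{proof}

\begin{lem}\label{components}
Let $G$ be a connected algebraic group, $Y$ a smooth $G$-variety and $y\in Y(\RA_k)^{\Br'_G(Y)}$. The points $y_v$ with $v$ non-complex lie in a single connected component of $Y$, and this component is geometrically connected.
\end{lem}

\begin{proof}
Choose a finite place $v_0$. Let $Y'$ be the component containing $y_{v_0}$, and $L$ its field of constants. The map $Y'\to\Spec L$ is $G$-invariant, so the classes of $\Br(L)$, extended by zero outside $Y'$, lie in $\Br'_G(Y)$. Each $y_v$ lying in $Y'$ selects one place of $L$ above $v$, of local degree one. Let $w_0$ be the place selected by $y_{v_0}$. If a non-complex place $w$ of $L$ were not selected, the class with invariant $1/2$ at $w_0$ and $w$, and $0$ elsewhere, would pair with $y$ to $1/2$. So all non-complex places of $L$ are selected. In particular $w_0$ is the only place above $v_0$, whence $L=k$. Both assertions follow.
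\end{proof}

\section{Properties of invariant classes}\label{sec-inv}

Here $G$ is a connected algebraic group with unit $e$, and $X$ is a smooth $G$-variety. We identify the largest geometric cover of $X$ on which $G$ acts, and compute its invariant classes.

Let $Y\to X$ be finite \'etale. Two lifts of a morphism through a finite \'etale map agree on an open and closed subscheme, and every component of $G^r\times Y$ meets $\{e\}^r\times Y$. It follows that there is at most one morphism $G\times Y\to Y$ over $\rho$ that is the identity on $\{e\}\times Y$, that such a morphism is an action, and that $X$-morphisms between covers with such actions are equivariant. The same holds over $\bk$. In particular the action on a $G$-compatible $F$-torsor commutes with $F(\bk)$, and so passes to the twists.

For the rest of the section, $X$ is geometrically connected. Choose a base point $b\in X(\bk)$, let $o\colon\bar G\to\bar X$ be the orbit map $g\mapsto gb$, and put
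$$C=o_*\pi_1(\bar G)\subset\pi_1(\bar X).$$
This closed subgroup is abelian by (C).

\begin{lem}\label{lift}
The group $C$ is normal in $\pi_1(X)$. If $C$ acts trivially on the fibre over $b$ of a finite \'etale cover $Y$ of $X$ (or of $\bar X$), then the action of $G$ (or of $\bar G$) lifts to $Y$.
\end{lem}

\begin{proof}
By the K\"unneth formula, $\pi_1(G\times X)=\pi_1(\bar G)\rtimes\pi_1(X)$, where the first factor is $\ker p_{2*}$ and the second comes from $\{e\}\times X$. The map $\rho_*$ is $o_*$ on the first factor and the identity on the second. Thus $C$ is the image of a normal subgroup under a surjection, and $\rho_*\equiv p_{2*}$ modulo $C$. For $Y$ as in the statement, we obtain an isomorphism $p_2^*Y\cong\rho^*Y$ that is the identity over $\{e\}\times X$. This is the required morphism $G\times Y\to Y$.
\end{proof}

For a $\bk$-scheme $Y$ with an action $\rho$ of $\bar G$, put
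$$N(Y)=\{\nu\in H^2(Y):\rho^*\nu=p_2^*\nu\text{ in }H^2(\bar G\times Y)\}.$$
Restricting this equality to $\bar G\times\{y\}$ shows that such classes vanish on pull-back by every orbit map.

\begin{lem}\label{invariant}
We have $H^2(X)_{N(\bar X)}\subset H^2_G(X,\mu_\infty)$.
\end{lem}

\begin{proof}
If $\bar\alpha\in N(\bar X)$, then $\theta=\rho^*\alpha-p_2^*\alpha$ lies in $H^2_1(G\times X)$. Since $H^1(\bar G\times\bar X)=H^1(\bar G)\oplus H^1(\bar X)$, sequence \eqref{HS1} lets us write $\theta=p_1^*\theta_1+p_2^*\theta_2$. As $\theta$ vanishes on $\{e\}\times X$, the class $\theta_2$ is the constant $-\theta_1(e)$. So $\theta=p_1^*(\theta_1-\theta_1(e))$.
\end{proof}

By Lemma~\ref{lift}, the group $\bar G$ acts on $\wt X/C$.

\begin{prop}\label{key}
The pull-back map $N(\wt X/C)\to H^2(\wt X)$ is bijective.
\end{prop}

\begin{proof}
We identify $\mu_\infty$ with $\QZ$ over $\bk$.

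\smallskip
\textbf{Step 1: injectivity.}
For every pro-variety $V$ we have $H^1(\wt V)=0$, so the Hochschild--Serre spectral sequence of $\wt V\to\bar V$ gives an exact sequence
$$0\to H^2(\pi_1(\bar V),\QZ)\to H^2(\bar V)\to H^2(\wt V).$$
The same applies to $\wt X\to\wt X/C$. A class $\nu\in N(\wt X/C)$ that dies on $\wt X$ therefore comes from a central extension $E$ of a finite quotient $S$ of $C$ by $\QZ$. Since $\nu$ vanishes on the orbit of the base point, the sequence for $V=G$ shows that the surjection $\pi_1(\bar G)\to S$ lifts to $E$. Then $E$ is generated by its centre and the image of the abelian group $\pi_1(\bar G)$, so it is abelian. As $\QZ$ is divisible, $E$ splits and $\nu=0$.

\smallskip
\textbf{Step 2: every class becomes equivariant on a finite cover.}
From here on we use complex points, topological fundamental groups and singular cohomology with coefficients in $\QZ$. A class in $H^2(\wt X)$ comes from some $\beta\in H^2(Y)$, where $Y\to X$ is a pointed connected finite cover.

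Let $H\to G$ be the connected finite covering group with $\pi_1(H)=o_*^{-1}(\pi_1(Y))$, and let $S$ be its kernel. The map $H\times Y\to G\times X\to X$ sends $\pi_1(H\times Y)$ into $\pi_1(Y)$, so it lifts to an action of $H$ on $Y$. This construction is functorial in $Y$. The group $S$ acts by deck transformations of $Y\to X$. By the choice of $\pi_1(H)$, only its identity fixes the base point. So $S$ acts freely.

Consider the Borel construction $Y_H=EH\times^HY$ and the fibration $Y\to Y_H\to BH$. The base is simply connected, with $\pi_2(BH)=\pi_1(H)$ and $\pi_3(BH)=\pi_2(H)=0$. The Hurewicz map $\pi_3(BH)\to H_3(BH,\BZ)$ is onto, so $H^3(BH)=0$. The Serre spectral sequence thus gives an exact sequence, functorial in $Y$:
$$H^2(Y_H)\to H^2(Y)\xrightarrow{d_2}H^2(BH,H^1(Y))=\Hom(\pi_1(H),H^1(Y)).$$
The image of the homomorphism $d_2\beta$ is generated by finitely many characters $\pi_1(Y)\to\QZ$. They have finite order, since $\pi_1(Y)$ is finitely generated, so they die on a connected finite cover of $Y$. Replacing $Y$ by this cover, and $H$ and $S$ accordingly, we may assume that $\beta$ comes from $H^2(Y_H)$.

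\smallskip
\textbf{Step 3: surjectivity.}
The group $G=H/S$ acts on the cover $Y/S$ of $X$. Since $H$ acts freely on $EG\times Y$ with quotient $(Y/S)_G$, the natural map $Y_H\to(Y/S)_G$ is a weak equivalence. Hence $\beta$ is the pull-back of a class $\nu\in H^2(Y/S)$ which is itself pulled back along $j\colon Y/S\to(Y/S)_G$. The maps $j\circ\rho$ and $j\circ p_2$ are homotopic, because an orbit map $G\to EG$ is null-homotopic. So $\nu\in N(Y/S)$. Finally, $o$ lifts to $Y/S$, so $\wt X\to Y/S$ factors through $\wt X/C$. The map $\wt X/C\to Y/S$ is equivariant, and the pull-back of $\nu$ is the required element of $N(\wt X/C)$.
\end{proof}

\section{Descent}\label{sec-desc}

The group $G$ plays no role in this section. We lift adelic points first to abelian covers, then to torsors under quasi-trivial tori, and combine the two in Theorem~\ref{descent}.

\begin{prop}\label{abelian}
Let $V$ be a pro-variety with $\pi_1(\bar V)$ abelian, and let $y\in V(\RA_k)$ be orthogonal to $H^2_1(V)$. Then $y$ lifts to an adelic point of some $k$-form of the cover $\wt V\to\bar V$.
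\end{prop}

\begin{proof}
By Lemma~\ref{compact} with $C=1$, it suffices to show that $\CL_\Delta(y)\neq\emptyset$ for each level $\Delta$. The group $E=\pi_1(V)/\Delta$ is an extension of $\Gamma$ by the finite module $S=\pi_1(\bar V)/\Delta$. Choose a set-theoretic section $\tau\colon\Gamma\to E$, and define $\eta\colon E\to S$ by $g=\eta(g)\tau(\gamma)$, where $\gamma\in\Gamma$ is the image of $g$. Then $d\eta$ is inflated from a $2$-cocycle $c$ of $\Gamma$, which represents the extension up to sign. Let $s_v\colon\Gamma_v\to E$ be given by $y_v$, and put $\eta_v=\eta\circ s_v$. Then $d\eta_v=c|_{\Gamma_v}$, so $[c]\in\Sha^2(k,S)$.

Let $a$ be a $1$-cocycle of $\Gamma$ in $S^*$. By (A) we can write $c\cup a=d\epsilon$, with $\epsilon$ a cochain of $\Gamma$ in $\mu_\infty$. Then $\eta\cup a-\epsilon$ is a $2$-cocycle of $E$. Its restriction to $S$ is constant, hence a coboundary, so it defines a class in $H^2_1(V)$. By hypothesis,
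\begin{equation}\label{sum}
\sum_v\inv_v(\eta_v\cup a-\epsilon)=0 .
\end{equation}
By (B1) we get $[c]=0$.

We may therefore take $\tau$ to be a homomorphism, with $c=0$ and $\epsilon=0$. Now $\eta$ defines a class in $H^1(V,S)$, whose values $[\eta_v]$ at the points $y_v$ are almost all unramified. By \eqref{sum} and (B2), they are the localisations of the class of a cocycle $\sigma$ of $\Gamma$. The section $s(\gamma)=\sigma(\gamma)\tau(\gamma)$ is then $S$-conjugate to $s_v$ on each $\Gamma_v$. So $y$ lifts to $V_s$.
\end{proof}

Let $T_0=\prod_iR_{L_i/k}\BG_m$, for a possibly infinite family of finite extensions $L_i/k$. Its character group $P$ is a permutation module. Put $D=P\otimes\QZ$. If $f\colon V\to Z$ is a $T_0$-torsor over a pro-variety, then $f_*\mu_\infty=\mu_\infty$ and $R^1f_*\mu_\infty=D$, compatibly with base change. This is Kummer theory for finite products, and follows in general by passing to the limit. The Leray spectral sequence gives an exact sequence
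\begin{equation}\label{leray}
H^1(V)\to H^0(Z,D)\to H^2(Z)\xrightarrow{f^*}\ker\bigl[H^2(V)\to H^0(Z,R^2f_*\mu_\infty)\bigr]\xrightarrow{\lambda}H^1(Z,D),
\end{equation}
and likewise over $\bk$.

\begin{prop}\label{torus}
Suppose that $f^*\colon H^2(\bar Z)\to H^2(\bar V)$ is injective. Let $N\subset H^2(\bar Z)$ be a subgroup, and let $y\in V(\RA_k)$ be such that $f(y)$ is orthogonal to $H^2(Z)_N$. Then, for some $t\in T_0(\RA_k)$, the point $ty$ is orthogonal to $H^2(V)_{f^*N}$.
\end{prop}

\begin{proof}
Let $\beta\in H^2(V)_{f^*N}$. Over $\bk$ it comes from the base. So it lies in the domain of $\lambda$, and $\lambda(\beta)$ lies in
$$\ker\bigl[H^1(Z,D)\to H^1(\bar Z,D)\bigr]=H^1(k,D)=\bigoplus_iH^1(L_i,\QZ).$$
Write $\lambda(\beta)=(\chi_i)$. We claim that, for $t=(t_i)\in T_0(\RA_k)=\prod_i\RA_{L_i}^\times$,
\begin{equation}\label{translate}
\langle\beta,ty\rangle=\langle\beta,y\rangle\pm\sum_i\chi_i(\rec_{L_i}(t_i)).
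\end{equation}
Indeed, $y_v$ identifies its fibre with $T_{0,k_v}$. On this fibre, $\lambda$ becomes the Hochschild--Serre map $H^2_1(T_{0,k_v})\to H^1(k_v,D)$, whose kernel is $\Br(k_v)$. Let $u_i$ be the tautological unit on $T_{0,L_i}$. By compatibility with cup products and corestriction, this map sends $\kappa=\sum_i\mathrm{Cor}_{L_i/k}(u_i\cup\chi_i)$ to the localisation of $\pm(\chi_i)$. Hence $\beta\mp\kappa$ is constant on the fibre. As $\kappa(1)=0$, we get $\beta(t_vy_v)=\beta(y_v)\pm\kappa(t_v)$. Summing the local invariants gives \eqref{translate}.

If $\lambda(\beta)=0$, then $\beta=f^*\alpha$, and $\bar\alpha\in N$ by the injectivity hypothesis; hence $\langle\beta,y\rangle=0$. So the homomorphism $\beta\mapsto\langle\beta,y\rangle$ factors through $\lambda$, and extends to a character of $\bigoplus_iH^1(L_i,\QZ)$. Such a character is an element of $\prod_i\mathrm{Gal}(L_i^{\rm ab}/L_i)$. Since the reciprocity maps are onto, we can choose $t$ so that \eqref{translate} vanishes for all $\beta$.
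\end{proof}

\begin{lem}\label{vanish}
Let $M$ be a discrete $\Gamma$-module, $\BZ[M]$ the permutation module on the set $M$, and $Q=\ker(\BZ[M]\to M)$. Then $H^2(k,Q\otimes\QZ)=0$.
\end{lem}

\begin{proof}
The group in question is $H^3(k,Q)$. Let $v$ be real. The map $\BZ[M]^{\Gamma_v}\to M^{\Gamma_v}$ is onto and $H^1(k_v,\BZ[M])=0$, so $H^3(k_v,Q)\cong H^1(k_v,Q)=0$. Now put $R=\ker(\BZ[Q]\to Q)$. By (A) and Shapiro's lemma, $H^3(k,\BZ[Q])=0$. With (B3) this gives an injection
$$H^3(k,Q)\hookrightarrow H^4(k,R)=H^3(k,R\otimes\QZ)=\bigoplus_{v\text{ real}}H^3(k_v,R\otimes\QZ).$$
It factors through $\bigoplus_{v\text{ real}}H^3(k_v,Q)=0$.
\end{proof}

\begin{thm}\label{descent}
Let $Z$ be a pro-variety with $C=\pi_1(\bar Z)$ abelian. Let $N\subset H^2(\bar Z)$ be a $\Gamma$-submodule that maps bijectively onto $H^2(\wt Z)$, and let $z\in Z(\RA_k)$ be orthogonal to $H^2(Z)_N$. Then there are a pro-variety $W$ over $Z$ with $\pi_1(\bar W)=1$ and a lift $w\in W(\RA_k)$ of $z$ that is orthogonal to $H^2(W)$.
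\end{thm}

\begin{proof}
\textbf{Step 1: the torsor $V$.}
By Proposition~\ref{abelian}, the point $z$ lifts to a $k$-form $U\to Z$ of $\wt Z$. This is a torsor under $C$, viewed as a profinite $k$-group. Let $M=\Hom_{\rm cont}(C,\mu_\infty)$, $P=\BZ[M]$ and $Q=\ker(P\to M)$. Dualising gives an exact sequence of groups of multiplicative type
$$1\to C\to T_0\to T\to1,$$
where $T_0$ and $T$ have character groups $P$ and $Q$. The contracted product $V=U\times^CT_0$ is a $T_0$-torsor $f\colon V\to Z$. It contains $U$, so $z$ lifts to $V$. It also has a projection $V\to T$, for which $V\times_TT_0=U\times T_0$.

Since $M$ is torsion, $Q\otimes\BQ=P\otimes\BQ$. So $\wt T=\Spec\bk[Q\otimes\BQ]$ is the universal cover of both $\bar T$ and $\bar T_0$. Its pull-back to $\bar V$ is $\wt Z\times\wt T$, which is connected and simply connected. Therefore
$$\wt V=\wt Z\times\wt T,\qquad\pi_1(\bar V)=\pi_1(\bar T),\qquad H^1(\bar V)=H^1(\bar T)=Q\otimes\QZ .$$
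In particular $\pi_1(\bar V)$ is abelian. We draw three further consequences.
\begin{itemize}
\item[(a)] The map $H^2(V)\to H^2(\bar V)^\Gamma$ is onto, by \eqref{HS2} and Lemma~\ref{vanish}.
\item[(b)] The map $f^*\colon H^2(\bar Z)\to H^2(\bar V)$ is injective. Indeed, over $\bk$ the first arrow of \eqref{leray} is the surjection $Q\otimes\QZ\to P\otimes\QZ$.
\item[(c)] The map $H^2(\wt Z)\to H^2(\wt V)$ is bijective. Indeed, $\wt T$ is the limit of $\bar T_0$ under the power maps, and the $n$-th power map kills $R^qp_*\mu_n$ for $q>0$, where $p\colon\wt Z\times\bar T_0\to\wt Z$ is the projection.
\end{itemize}

\smallskip
\textbf{Step 2: the cover $W$.}
By (b) and Proposition~\ref{torus}, there is a lift $y\in V(\RA_k)$ of $z$ orthogonal to $H^2(V)_{f^*N}$, and in particular to $H^2_1(V)$. By Proposition~\ref{abelian}, it lifts to a point $w\in W(\RA_k)$, where $W\to V$ is a $k$-form of $\wt V$.

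Let $\beta\in H^2(W)$. By (c) and the hypothesis on $N$, the $\Gamma$-equivariant map $N\to H^2(\bar W)$ is bijective. So $\bar\beta$ is the pull-back of some $\nu\in N^\Gamma$. By (a), there is $\alpha\in H^2(V)$ with $\bar\alpha=f^*\nu$. Then $\beta-\alpha|_W$ lies in $H^2_1(W)$, which consists of constant classes by \eqref{HS1}. Hence $\langle\beta,w\rangle=\langle\alpha,y\rangle=0$.
\end{proof}

\section{Proof of the theorem}\label{sec-proof}

It remains to construct $Z$ and to put the previous results together.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x\in X(\RA_k)^{\Get,\Br'_G}$. We must show that $x\in X(\RA_k)^{\et,\Br}$.

\smallskip
\textbf{Step 1: reduction.}
Membership in either set does not depend on the $x_v$ with $v$ complex, since complex points lift to every twist and $\Br(\BC)=0$. The trivial torsor shows that $x$ is orthogonal to $\Br'_G(X)$. By Lemma~\ref{components}, we may thus assume that $x\in X'(\RA_k)$ for a geometrically connected component $X'$ of $X$. A $G$-compatible torsor over $X'$ extends to $X$ by the trivial torsor over the other components, so $x\in X'(\RA_k)^{\Get,\Br'_G}$. Also $X'(\RA_k)^{\et,\Br}\subset X(\RA_k)^{\et,\Br}$. We may therefore assume that $X$ is geometrically connected.

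\smallskip
\textbf{Step 2: the cover $Z$.}
Let $C\subset\pi_1(\bar X)$ be as in \S\ref{sec-inv}. For a level $\Delta\supset C$, the covers $X_s$ are $G$-varieties by Lemma~\ref{lift}. Let $\CF_\Delta\subset\CL_\Delta(x)$ consist of the pairs $(s,y)$ with $y$ orthogonal to $H^2_G(X_s,\mu_\infty)$. This subset is closed, because the pairing of a given class with a lift $y$ of $x$ involves only a fixed finite set of places. The $\CF_\Delta$ form an inverse system, because the maps between the $X_s$ are equivariant.

We check that $\CF_\Delta\neq\emptyset$. Write $\Delta=\Pi\cap\pi_1(\bar X)$ with $\Pi$ open and normal in $\pi_1(X)$. The Galois cover $Y=\wt X/\Pi$ of $X$ is a torsor under a finite constant group, and it is $G$-compatible by Lemma~\ref{lift}. So $x$ lifts to some $y\in Y_\sigma(\RA_k)^{\Br'_G(Y_\sigma)}$. By Lemma~\ref{components}, after moving the complex components of $y$ within their fibres over $x$, the point $y$ lies on a geometrically connected component $Y'$ of $Y_\sigma$. Now $\bar Y'$ is a component of $\bar Y$, hence isomorphic to $\wt X/\Delta$ over $\bar X$. So $Y'\cong X_s$ for some $s$, and $(s,y)\in\CF_\Delta$.

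Lemma~\ref{compact} now gives a pro-variety $Z=\varprojlim X_{s_\Delta}$ with an action of $G$ and $\bar Z=\wt X/C$, together with a lift $z=(y_\Delta)$ of $x$. Put $N=N(\bar Z)$, a $\Gamma$-submodule of $H^2(\bar Z)$. Cohomology commutes with these limits, so every class in $H^2(Z)_N$ comes from a class $\alpha\in H^2(X_{s_\Delta})$ with $\bar\alpha\in N(\bar X_{s_\Delta})$, for some $\Delta$. By Lemma~\ref{invariant}, we have $\alpha\in H^2_G(X_{s_\Delta},\mu_\infty)$. Hence $z$ is orthogonal to $H^2(Z)_N$.

\smallskip
\textbf{Step 3: conclusion.}
By Proposition~\ref{key}, Theorem~\ref{descent} applies to $(Z,N,z)$. It gives a pro-variety $W$ over $X$ with $\pi_1(W)=\Gamma$, and a lift $w\in W(\RA_k)$ of $x$ orthogonal to $H^2(W)$.

Let $Y\to X$ be any torsor under a finite $k$-group $F$. Since $H^1(W,F)=H^1(k,F)$, some twist $Y_\sigma$ becomes trivial over $W$. In other words, there is an $X$-morphism $g\colon W\to Y_\sigma$. The point $g(w)$ lifts $x$, and $\langle\beta,g(w)\rangle=\langle g^*\beta,w\rangle=0$ for all $\beta\in H^2(Y_\sigma)$. As $H^2(Y_\sigma)\to\Br(Y_\sigma)$ is onto, $g(w)\in Y_\sigma(\RA_k)^{\Br(Y_\sigma)}$. Thus $x\in X(\RA_k)^{\et,\Br}$.
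\end{proof}

The same argument recovers \cite[Cor.~7.3 and Cor.~1.4]{C24}; the second of these extends a theorem of Creutz \cite{Cr} on torsors under abelian varieties.

\begin{cor}
If $X$ is a homogeneous space of a connected algebraic group $G$ with connected geometric stabilisers, then $X(\RA_k)^{\et,\Br}=X(\RA_k)^{\Br'_G(X)}$. If $X$ is a $G$-torsor over $k$, then $X(\RA_k)^{\et,\Br}$ is the set of points orthogonal to $H^2_1(X)$.
\end{cor}

\begin{proof}
The orbit map is a fibration with connected fibres, so $C=\pi_1(\bar X)$. By Lemma~\ref{invariant}, Step~3 applies with $Z=X$ to every point orthogonal to $\Br'_G(X)$. For a torsor the orbit map is an isomorphism, so $N(\bar X)=0$ and orthogonality to $H^2_1(X)$ suffices. The opposite inclusions are clear.
\end{proof}

\end{document}
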